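\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GC}{\mathsf{GC}}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\cat}{\mathsf{cat}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{int}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0cm}
\setlength{\parskip}{3pt}

\title{Riemannian metrics of small geodesic complexity}
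\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed manifold $M$ carries a smooth Riemannian metric whose geodesic complexity is at most $2\cat(M)+8$, where $\cat$ is the Lusternik--Schnirelmann category. Hence the least geodesic complexity of a metric on $M$ lies between the topological complexity $\TC(M)$ and $2\TC(M)+8$, whatever the dimension and the smooth structure. For simply connected symplectic manifolds of dimension at least six it is $\TC(M)$ or $\TC(M)+1$. The metrics are obtained by collapsing a disc that almost fills the manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topological complexity $\TC(M)$ of M. Farber \cite{Far} counts the continuous rules needed to connect any two points of $M$ by a path. D. Recio-Mitter \cite{RM} added the requirement that all paths be shortest ones. For a closed Riemannian manifold $(M,g)$, let $GM$ be the space of minimal geodesics $[0,1]\to M$ and put
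$$\ev\colon GM\to M\times M,\qquad \ev(\gamma)=(\gamma(0),\gamma(1)).$$
The \emph{geodesic complexity} $\GC(M,g)$ is the least number of disjoint locally compact sets that cover $M\times M$ and carry continuous sections of $\ev$. We normalize $\GC$, $\TC$ and the Lusternik--Schnirelmann category $\cat$ to be $1$ on a point. Then
$$\cat(M)\le \TC(M)\le 2\cat(M)-1\qquad\text{and}\qquad \TC(M)\le \GC(M,g).$$

Recio-Mitter showed that $\GC-\TC$ can be arbitrarily large, by choosing unfavorable metrics on spheres \cite[Theorem 1.11]{RM}. This leaves open what the restriction to shortest paths costs if the metric is chosen well. Z. B\l{}aszczyk and J. Carrasquel-Vera \cite{BCV} found planners with $\TC(M)+1$ rules that are geodesic outside the cut locus, but the cut locus is where the difficulty lies. Sharp upper bounds for $\GC$ have come from explicit descriptions of cut loci, as for flat tori and Klein bottles \cite{RM,DRM}. S. Mescher and M. Stegemeyer \cite{MS1,MS2} developed this approach for homogeneous manifolds. Using fibered decompositions of the cut locus, they proved $\GC=\TC$ for the standard complex and quaternionic projective spaces. A general manifold has no distinguished metric to which these methods apply. To our knowledge, even on exotic spheres no metrics were known whose geodesic complexity is bounded independently of the dimension.

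We show that Farber's bound $\TC\le 2\cat-1$ can be achieved along shortest paths on every closed manifold, up to an additive constant.

\begin{thm}[Theorem \ref{thm_cat}]
Every closed connected smooth manifold $M$ admits a smooth Riemannian metric $g$ with
$$\GC(M,g)\le 2\cat(M)+8 .$$
In particular, $\TC(M)\le \min_g\GC(M,g)\le 2\TC(M)+8$.
\end{thm}

The coefficient of $\cat(M)$ is optimal, since $\TC=2\cat-1$ for complex projective spaces. There is also a counterpart of the bound for $\TC$ in terms of dimension and connectivity.

\begin{thm}[Theorem \ref{thm_conn}]
Let $M$ be a closed $d$-connected $n$-manifold, where $d\ge1$ and $n\ge 3d+3$. Then $M$ admits a metric $g$ with
$$\GC(M,g)\le 2\Big\lfloor\frac{n}{d+1}\Big\rfloor+2 .$$
In particular, $\TC(M)\le\min_g\GC(M,g)\le \TC(M)+1$ for every closed simply connected symplectic manifold of dimension at least six.
\end{thm}

We do not decide between the two remaining values in the symplectic case. Both results are derived from the following theorem. Let $\mu(M)$ be the least $m$ such that $M$ can be cut into finitely many PL balls with no point in more than $m$ of them.

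\begin{thm}[Theorem \ref{thm_main}]
Let $\dim M\ge 6$ and $b=\max\{\mu(M),4\}$. There is a metric $g$ on $M$ such that $\GC(M,g)\le 2b$ and any two points are joined by at most $2b$ minimal geodesics.
\end{thm}

To prove it, we join the balls to a single disc with thin complement and shrink this disc almost to a point. A minimal geodesic then either stays in the complement, where it is short and unique, or travels through the collapsed disc. In the second case there are at most $b$ ways in and $b$ ways out. We design the metric inside the disc so that at most $2b$ of the $b^2$ combinations can be minimal at once. The delicate part is the transition between the two kinds of geodesics, where conjugate points occur.

Several ingredients have earlier sources. A. Weinstein \cite{Wei} changed the metric on an almost filling disc to control the cut locus of one point; we have to control all points simultaneously. The center of our disc uses the warping construction of F. T. Farrell and L. E. Jones \cite{FJ}, and the profile around it is modeled on a Cheeger deformation. The necks between the balls are inspired by Bing's house with two rooms. We borrow cyclical monotonicity from optimal transport, and the convexity of the secular equation from the theory of trust region methods \cite{MoS}. Coverings by balls with disjoint interiors, and the relation of ball coverings to category and connectivity, are classical topics \cite{Tak,KT,Sin}. \medskip

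Section \ref{sec_basic} contains a selection lemma and our conventions on dissections. The disc is constructed in Section \ref{sec_disc} and the metrics in Section \ref{sec_metric}. In Section \ref{sec_geo} we analyze their minimal geodesics, and in Section \ref{sec_bound} we bound their geodesic complexity. Section \ref{sec_appl} provides the estimates of $\mu(M)$ that give the first two theorems.

\section{Finite selections and dissections into balls}\label{sec_basic}

Throughout, $M$ is a closed connected smooth $n$-manifold and all metrics are smooth. A geodesic is \emph{non-degenerate} if its endpoints are not conjugate along it. The map $\ev$ is injective near every non-degenerate element of $GM$.

As in \cite{MS2}, our motion planners will be sections of fibrations over the pieces of a decomposition. Here these fibrations are trivial finite coverings.

\begin{lemma}\label{lem_select}
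Let $\pi\colon Z\to B$ be a continuous surjection of compact metric spaces whose fibers have at most $m$ points. Suppose that $\Lambda\colon Z\to\RR$ is continuous and that $|\Lambda(z)-\Lambda(z')|\ge1$ for distinct points $z,z'$ of any fiber. Then $B$ is a disjoint union of $m$ locally compact sets that carry continuous sections of $\pi$.
\end{lemma}

\begin{proof}
Along a sequence of fibers, distinct points cannot converge to the same point. Hence the set $B_j$ of points with at least $j$ preimages is closed. Over the locally compact set $B_j\setminus B_{j+1}$ the fiber varies continuously, and so does the point at which $\Lambda$ is smallest.
\end{proof}

PL notions refer to smooth triangulations of $M$. We use collars, regular neighborhoods and general position as in \cite{RS}. In particular, a PL manifold keeps its PL type when an open regular neighborhood of a subpolyhedron of its boundary is removed. We also need three recognition theorems.
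\begin{itemize}
\item A compact contractible smooth or PL manifold of dimension at least six with simply connected boundary is a disc in the same category \cite{Mil,RS}.
\item A bicollared $(m-1)$-sphere in $S^m$ bounds a topological ball on each side \cite{Bro}.
\item A smooth manifold homeomorphic to $\RR^m$, $m\ge5$, is diffeomorphic to $\RR^m$ \cite{Sta}.
\end{itemize}

\begin{definition}
A \emph{dissection} of $M$ is a finite cover by PL $n$-balls with disjoint interiors. Its \emph{order} is the largest number of balls with a common point. We write $\mu(M)$ for the least order of a dissection of $M$.
\end{definition}

Suppose that the vertices of a triangulation of $M$ are colored. For a color $a$, let $L_a$ be the full subcomplex on the vertices of that color, and let $f_a$ be the sum of their barycentric coordinates. The \emph{chamber}
$$P_a=\{f_a\ge f_{a'}\text{ for all }a'\}$$
is a regular neighborhood of $L_a$. For a set $I$ of colors, $P_I=\bigcap_{a\in I}P_a$ is the preimage of a dual cell under the simplicial map $(f_a)_a$ to a simplex. It is therefore empty or a PL manifold of dimension $n+1-|I|$ with boundary $\bigcup_{J\supsetneq I}P_J$, see \cite{Coh}.

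\begin{lemma}\label{lem_color}
There is a colored triangulation of $M$ in which all chambers are balls and each simplex carries at most $\mu(M)$ colors.
\end{lemma}

\begin{proof}
Triangulate a dissection $E_1,E_2,\dots$ of order $\mu(M)$ and pass to the barycentric subdivision. Color the barycenter of $\sigma$ by the least $a$ with $\sigma\subset E_a$. A chain $\sigma_0<\dots<\sigma_j$ only carries colors of balls that contain $\sigma_0$.

The complex $L_a$ is the simplicial complement in $E_a$ of the subcomplex $E_a\cap\bigcup_{a'<a}E_{a'}$ of $\partial E_a$. Hence a regular neighborhood of $L_a$ in $E_a$ is a ball. This ball collapses to $L_a$, so the regular neighborhoods of $L_a$ in $M$ are balls as well.
\end{proof}

\section{Discs with thin complements}\label{sec_disc}

\emph{In Sections \ref{sec_disc} to \ref{sec_bound} we assume $n\ge6$ and put $b=\max\{\mu(M),4\}$.}

Given a smooth closed $n$-disc $D\subset M$, write $\Sigma=\partial D$ and $N=M\setminus\Int D$. For a metric on $N$, let $d_N$ be the distance function, let $r(x)=d_N(x,\Sigma)$, and let $S(x)\subset\Sigma$ be the set of points of $\Sigma$ nearest to $x$. We call $x,y\in N$ \emph{close} if $d_N(x,y)\le r(x)+r(y)$.

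\begin{prop}\label{prop_disc}
There are a disc $D$, a metric $g_1$ on $N$, a number $\tau>0$ and disjoint smooth closed $(n-1)$-discs $\Sigma_1,\dots,\Sigma_l\subset\Sigma$ with the following properties.
\begin{enumerate}
\item The set $\{r\le10\tau\}$ is a Riemannian product $[0,10\tau]\times(\Sigma,h)$.
\item No point of $N$ is a focal point of $\Sigma$ along a shortest segment to $\Sigma$.
\item Close points of $\Int N$ are joined by a unique shortest path in $N$. It is a non-degenerate geodesic in $\Int N$.
\item Some continuous function $\nu\colon\Sigma\to\RR$ is injective on every $S(x)$.
\item Each $S(x)$ has at most $b$ points and meets each $\Sigma_a$ at most once. Call $x$ \emph{exceptional} if $S(x)\not\subset\bigcup_a\Sigma_a$. In that case $|S(x)|\le3$, and if $|S(x)|=3$, then two of its points lie in $\bigcup_a\Sigma_a$.
\item If $x$ is exceptional and $y$ is close to $x$, then $|S(y)|\le3$. If in addition $|S(x)|=|S(y)|=3$, then some $\Sigma_a$ meets both sets.
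\end{enumerate}
\end{prop}

We first connect the chambers of Lemma \ref{lem_color} to each other.

\begin{lemma}\label{lem_neck}
There is a triangulation of $M$, colored by integers, whose chambers are balls and whose simplices carry at most $b$ colors, together with a set of edges, called \emph{necks}, such that:
\begin{enumerate}
\item the necks have disjoint stars and define a tree on the set of colors;
\item if the ends of a neck have colors $a<a'$, then its link carries only two colors, neither of which lies in $[a,a']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with Lemma \ref{lem_color}. Subdivide an $n$-simplex at an interior point and give the new vertex a color $a$ that occurs in the simplex. This subdivides $L_a$ or changes it by an elementary expansion, and does not affect the other complexes $L_{a'}$. So the chambers remain balls. By repeating this move we can produce, in the interior of any $n$-simplex, disjoint $n$-simplices with any prescribed colorings by its colors. If the simplex carries at least two colors, we may also give the new vertex a new color, whose chamber is then a ball.

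Choose a spanning tree in the connected graph of colors that are joined by an edge. For each of its edges $\{i,j\}$ introduce two new colors. Produce three disjoint $n$-simplices that carry exactly $i$, $j$ and the two new colors. Write these four colors as $a_1<a_2<a_3<a_4$. We create one neck for each pair $(a,a')=(a_s,a_{s+1})$, using one of the three simplices for each.

We may assume that this simplex is a join $v*v'*\sigma$, where $v,v'$ have the colors $a,a'$ and $\sigma$ carries exactly the other two. Subdivide it at an interior vertex $z$ with a color from $\sigma$. The link of the $(n-1)$-simplex $z*\sigma$ is $\{v,v'\}$. Now subdivide $z*\sigma$ at a vertex $z'$ of color $a$. This only adds the free edge $vz'$ to $L_a$. The edge $z'v'$ has link $\partial(z*\sigma)$ and is the required neck.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_disc}]
\emph{Step 1: A fundamental domain.} Let $L$ be the union of all $L_a$ and all necks from Lemma \ref{lem_neck}. Its regular neighborhood consists of balls joined by $1$-handles along a tree, so it is a ball. The complex $L$ meets each simplex in a disjoint union of at most $b$ faces, which we call \emph{blocks}.

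Let $\widehat M$ be the set of pairs $(x,B)$, where $B$ is a block of the carrier of $x\in M$. Distinct blocks of a face of a simplex lie in distinct blocks of that simplex. This makes $\widehat M$ a smooth manifold on which $e(x,B)=x$ is a local diffeomorphism. Let $F(x,B)\in(0,1]$ be the sum of the barycentric coordinates of $x$ at the vertices of $B$. For $z\in\widehat M$ we let $z'$ range over the other points above $e(z)$, and put
$$\Omega=\{z\mid F(z)\ge F(z')\text{ for all }z'\},\qquad Q=\{F\ge\tfrac34\}.$$
The map $e$ identifies $Q$ with a regular neighborhood of $L$. Moving $x$ radially between $B$ and the opposite face gives a homeomorphism $\Omega\approx Q$. Moreover $e(\Omega)=M$.

By a \emph{fiber} we mean a set $\partial\Omega\cap e^{-1}(x)$. Locally $\Omega$ is a chamber of a coloring. So $\partial\Omega$ is a PL manifold, and the fibers with at least $j$ points fill a subpolyhedron of codimension at least $j-2$. Let $\nu(x,B)$ be the mean of the colors of the vertices of $B$, weighted by the barycentric coordinates of $x$. This function is continuous on $\widehat M$, and it is injective on fibers by Lemma \ref{lem_neck}(2).

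\emph{Step 2: Cutting $\partial\Omega$ into balls.} For each neck, consider the points $(x,B)\in\partial\Omega$ for which $B$ is this neck and its two barycentric coordinates agree. They form a bicollared $(n-2)$-sphere. Away from these spheres, the color of a vertex of $B$ with the largest coordinate is locally constant and injective on fibers. Hence a fiber meets each complementary region at most once. A fiber that meets the spheres does so only once, and has at most three points.

In each complementary region with $j$ boundary spheres, connect these by $j-1$ disjoint arcs. Let $U_0$ be the union of all spheres and arcs. Two sets have codimension at least two in $\partial\Omega$: the union of the fibers with at least four points, and the union of the three-point fibers that meet a sphere. By general position, the arcs avoid both sets and meet every three-point fiber at most once. Consequently:
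\begin{itemize}
\item[$(*)$] a fiber that meets $U_0$ has at most three points, and if it has three, then only one of them lies in $U_0$.
\end{itemize}
By compactness and local injectivity of $e$, property $(*)$ also holds for a small regular neighborhood $U$ of $U_0$. Let $U'\subset\Int U$ be a smaller one. Both are connected and bounded by spheres. So the components of $\partial\Omega\setminus\Int U$ are closed balls, and they lie in distinct components of $\partial\Omega\setminus U'$, which are open balls.

\emph{Step 3: Smoothing.} Put $c_0=1/(5n+5)$. Above each point of $M$ there is a point with $F\ge5c_0$. At $z=(x,B)$ with $F(z)<1$, take the vector that is tangent to the carrier of $x$ and points radially towards $B$. It increases $F(z)$ and decreases every $F(z')$. These functions are smooth on each closed simplex containing $x$, and the vector is tangent to all such simplices. The inequalities therefore persist almost everywhere near $z$ for a smooth extension of the vector. Blocks that are not present at $x$ have $F<c_0$ nearby.

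A partition of unity now gives a smooth vector field $V$ and $c_1>0$ such that, almost everywhere near $\{c_0\le F\le\frac34\}$,
$$V(F(z))\ge2c_1,\qquad V(F(z'))\le-2c_1\quad\text{whenever }F(z')\ge c_0 .$$
Mollification preserves such inequalities up to an arbitrarily small error. Compose finer and finer mollifications of $F$ with a nondecreasing function that vanishes below $2c_0$ and is the identity above $3c_0$. We obtain smooth compactly supported functions $F_m\ge0$. For large $m$ put
$$\Phi_m(z)=\Big(2\sum_{z'}F_m(z')^m\Big)^{1/m}-F_m(z),\qquad D_m=\{F\ge4c_0,\ \Phi_m\le0\}.$$
Then $\Phi_m$ is positive on $\{F=4c_0\}$ and negative on $Q$. In between it decreases along $V$ at a rate of at least $c_1$. Thus $D_m$ is a smooth manifold homeomorphic to $Q$, hence a smooth disc. The flow lines of $V$ give homeomorphisms $\partial\Omega\to\partial D_m$ that converge to the inclusion. The formula for $\Phi_m$ shows that $e$ embeds $D_m$, and we identify $D_m$ with its image.

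Fix any metric $g_0$ on $M$ and pull it back to $\widehat M$. The maximum $R_m$ of the distance to $D_m$ in $M$ tends to zero. We can arrange that the $\Phi_m$ satisfy lower Hessian bounds $-C_m$ with $C_mR_m\to0$, as follows. Keep the mollification fixed and let only the exponent grow. Then the lower Hessian bound stays fixed, because $\ell^m$-norms are convex and uniformly Lipschitz. At the same time the maximal distance to the disc tends to zero, since at a point where the smoothed function is largest in its $e$-fiber, $\Phi_m$ is at most $O(1/m)$ and decreases along $V$. So it suffices to refine the mollification slowly as $m\to\infty$.

The gradient of $\Phi_m$ is uniformly bounded below on $\partial D_m$. Hence the outer unit normal $\mathbf n$ satisfies $\langle\mathbf n(\xi),\exp_\xi^{-1}\xi'\rangle\le O(C_m)\,d(\xi,\xi')^2$ for $\xi,\xi'\in\partial D_m$ in a small ball of $\widehat M$ of fixed radius. For $x=\exp_\xi(s\mathbf n)$ with $0\le s\le R_m$ and $m$ large, this gives
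$$d(x,\xi')^2\ge s^2+\tfrac12d(\xi,\xi')^2 .$$
This proves (2). It also shows that if $m\to\infty$ and $x_m\to x$, then along a subsequence the points of $S(x_m)$ converge to \emph{distinct} points of the fiber above $x$.

The components of $\partial\Omega\setminus U'$ correspond to open subsets of $\partial D_m$ that are diffeomorphic to $\RR^{n-1}$. In each, choose a smooth closed disc $\Sigma_a$ containing the image of the corresponding component of $\partial\Omega\setminus\Int U$. By the convergence just noted, (4) and (5) follow for large $m$ from Steps 1 and 2. So does (6), even for all pairs at distance at most $3R_m$, since then $S(x_m)$ and $S(y_m)$ converge into the same fiber. Fix such an $m$ for which $10R_m$ is less than the convexity radius of $g_0$, and put $D=D_m$.

\emph{Step 4: The product collar.} Near $\Sigma$ we have $g_0=dr^2+h_r$. Choose a smooth nondecreasing function $\chi_0$ that vanishes on $[0,10]$ and is the identity on $[20,\infty)$. For small $\tau$ let $g_1=dr^2+h_{\tau\chi_0(r/\tau)}$ near $\Sigma$, and let $g_1=g_0$ elsewhere. This $C^0$-small change preserves $r$ and the normal exponential map. So all properties except (3) hold.

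A shortest path between close interior points does not touch $\Sigma$, since it would then run down and up the same normal segment. Suppose that (3) fails along a sequence $\tau\to0$, for points with $r(x)\ge r(y)$. Around points with $r=O(\tau)$, the metrics $\tau^{-2}g_1$ converge smoothly to a flat half-space. Hence $r(x)/\tau\to\infty$. Some shortest path must contain a point $z$ with $r(z)\le20\tau$, since otherwise all of them are $g_0$-geodesics of length at most $2R_m$.

For any point $z$ on a shortest path, the part from $x$ to $z$ has length at most $r(x)+r(z)$. Along this part $\int(1+\dot r)\le2r(z)$. If $r(z)\le30\tau$, the rescaled limit of this part is therefore a vertical ray. It follows that $r(y)\le20\tau$. It also follows that every shortest path crosses $\{r=30\tau\}$ once, within $o(\tau)$ of the point above $y$. The crossing point is critical for $d_{g_0}(x,\cdot)+d_{g_1}(\cdot,y)$ on this level. After rescaling, the Hessian of the first summand tends to zero, and the second summand tends to a strictly convex Euclidean distance function. So the critical point is unique and non-degenerate, a contradiction.
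\end{proof}

We fix the data of Proposition \ref{prop_disc} from now on. The set $\{(x,\xi)\mid\xi\in S(x)\}$ is compact. By (2), the points of $S(x)$ are separated uniformly in $x$.

\section{Collapsed metrics}\label{sec_metric}

We begin with the geometry at the center of the disc, which will decide how many routes through the disc can be minimal at the same time. Given $\Delta\colon\Sigma\times\Sigma\to[0,\infty)$, call $E\subset\Sigma\times\Sigma$ \emph{$\Delta$-monotone} if
$$\prod_i\Delta(\xi_i,\eta_i)\le\prod_i\Delta(\xi_{i+1},\eta_i)$$
for every finite, cyclically indexed sequence of pairs $(\xi_i,\eta_i)\in E$.

\begin{lemma}\label{lem_count}
There are $\delta_0>0$ and a diffeomorphism $\varphi\colon\Sigma\to S^{n-1}$, extending to a diffeomorphism of discs, with the following property. Suppose that $\Delta(\xi,\eta)$ differs from $|\varphi(\xi)-\varphi(\eta)|$ by at most $\delta_0$ everywhere. Then every $\Delta$-monotone set $E\subset S(x)\times S(y)$ satisfies $|E|\le2b$. If $x$ and $y$ are close, then $|E|\le2b-1$.
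\end{lemma}

\begin{proof}
Choose a generic set $P=\{p_1,\dots,p_l\}$ on a great circle, so that the distances $|p_a-p_{a'}|$, $a<a'$, are multiplicatively independent. By shrinking the discs $\Sigma_a$ and moving them, we obtain a uniform limit $\psi\colon\Sigma\to S^{n-1}$ of extendable diffeomorphisms such that $\psi^{-1}(p_a)=\Sigma_a$ and $\psi$ is injective elsewhere. By compactness and uniform separation, it suffices to prove the bounds for $\Delta(\xi,\eta)=|\psi(\xi)-\psi(\eta)|$.

The map $\psi$ identifies $S(x)$ and $S(y)$ with sets $S,T\subset S^{n-1}$. View $E$ as a bipartite graph on $S\sqcup T$. Monotonicity for two pairs shows:
\begin{equation}\label{eq_star}
\text{there are no }(s,z),(z,t)\in E\text{ with }s\ne z\ne t .
\end{equation}
Hence the vertices of a cycle of $E$ are distinct points of the sphere. Monotonicity, applied in both directions, shows that the two alternating products of the edge lengths of a cycle agree. So no cycle has all its vertices in $P$. If $x$ and $y$ are not exceptional, $E$ is therefore a forest and $|E|\le2b-1$.

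By symmetry, let $x$ be exceptional. If $|S|\le2$, then $|E|\le2b$. Otherwise $S=\{s,p,p'\}$ with $s\notin P$ and $p,p'\in P$. If $y$ is exceptional too, then $|E|\le8\le2b$, since nine edges would give a cycle in $P$.

Suppose now that $T\subset P$. Then $p$ and $p'$ have at most one common neighbor. The points $s$ and $p$ have at most two. Indeed, the ratio $\lambda=|s-t|^2/|p-t|^2$ is the same for all common neighbors $t$. On the sphere, $|s-t|^2-\lambda|p-t|^2$ is an affine function of $t$. If it had three zeros on the great circle, it would vanish at $t=p$, giving $s=p$. The same holds for $s$ and $p'$. The degrees $d_t$ of the vertices $t\in T$ thus satisfy
$$2|E|-3b\le\sum_t(2d_t-3)\le\sum_t\binom{d_t}{2}\le5 .$$
Since $b\ge4$, this implies $|E|\le2b$.

Finally, let $x$ be exceptional and close to $y$. By Proposition \ref{prop_disc}(6), either $|S||T|\le6$, or $|S|=|T|=3$ and $S\cap T\ne\emptyset$. In the second case \eqref{eq_star} excludes at least two edges. So $|E|\le7\le2b-1$.
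\end{proof}

\begin{lemma}\label{lem_hub}
There is a complete metric $g_H$ of curvature at most $-\frac12$ on $H=\RR^n$ with the following properties. In polar coordinates, with $\Sigma$ identified with $S^{n-1}$ by $\varphi$, its end is $([u_0,\infty)\times\Sigma,\ du^2+e^{2u}h)$. For some constant $a$, the function
$$\Delta(\xi,\eta)=\lim_{u\to\infty}2\exp\big(\tfrac12d_H((u,\xi),(u,\eta))-u-a\big)$$
satisfies the hypothesis of Lemma \ref{lem_count}.
\end{lemma}

\begin{proof}
Let $g_S$ be the round metric, pulled back by $\varphi$, and choose $a$ with $e^{2a}g_S\le4h$. Let $\chi$ be a smooth cutoff that is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. For $u\ge-a$ put
$$g_H=du^2+(1-\chi(u/u_0))\sinh^2(u+a)\,g_S+\chi(u/u_0)\,e^{2u}h .$$
This metric is hyperbolic for $u\le u_0/2$. Near a point with $u\ge u_0/2$, stretch the coordinates of $\Sigma$ by the value of $e^u$ at that point. As $u_0\to\infty$, the metric then becomes uniformly $C^2$-close to a hyperbolic metric. This gives the curvature bound, as in \cite{FJ}.

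The expression under the limit is nonincreasing in $u$, and $g_H$ dominates the hyperbolic metric $du^2+\sinh^2(u+a)g_S$. In that metric, $2\sinh(d/2)=\sinh(u+a)|\varphi(\xi)-\varphi(\eta)|$. Using this for $u\to\infty$ and for $u=u_0/2$, we get
$$0\le\Delta(\xi,\eta)-|\varphi(\xi)-\varphi(\eta)|\le2e^{-u_0/2-a}.\qedhere$$
\end{proof}

We now connect a tiny copy of $H$ to $N$. Let $\kappa>0$ be a small constant, to be fixed in Lemma \ref{lem_zeros}. For $\eps>0$ put $\rho=\kappa\eps^2$. For $W>0$ define
\begin{equation}\label{eq_profile}
w=\frac{W}{\sqrt{1+W^2}},\qquad t=\eps W+\rho\log w,\qquad u=\log\frac W\rho .
\end{equation}
Each of $W$, $t$ and $u$ can serve as the height coordinate of the warped product $dt^2+w^2h$. As $\eps\to0$, this metric converges smoothly to $dt^2+h$ on compact subsets of $\{t>0\}$. On compact intervals of $u$,
$$\rho^{-2}(dt^2+w^2h)=\Big(\eps e^u+\frac1{1+W^2}\Big)^2du^2+\frac{e^{2u}}{1+W^2}\,h\ \longrightarrow\ du^2+e^{2u}h .$$

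\begin{definition}
For small $\eps$, the \emph{collapsed metric} $g_\eps$ is
$$\rho^2g_H\ \text{ on }\{u\le u_0\},\qquad dt^2+w^2h\ \text{ on }\{u\ge u_0+1,\ t\le9\tau\},\qquad g_1\ \text{ on }\{r\ge10\tau\}.$$
Here $t$ is identified with $r$ where it is positive, and on the two remaining intervals we interpolate with fixed cutoff functions. Since $\varphi$ extends over $D$, this is a metric on $M$.
\end{definition}

Extend $t$ to $M$ by $r$ on $N$ and by radial arc length on $\{u\le u_0+1\}$. Put $u=\infty$ where $t>9\tau$. The diameter of $\{t\le0\}$ tends to zero with $\eps$. So $(M,g_\eps)$ converges to $\overline N=N/\Sigma$ with the distance
$$\min\{d_N(x,y),\,r(x)+r(y)\}.$$
The convergence is smooth away from the collapsed point $*$. In particular, minimal geodesics subconverge to shortest paths in $\overline N$, smoothly away from $*$. Around the center of the disc, $\rho^{-2}g_\eps$ converges smoothly to $g_H$.

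The profile \eqref{eq_profile} is chosen so that geodesics are explicit. Let $(t,\xi)$ be a unit speed geodesic of $dt^2+w^2h$. Its projection $\xi$ runs along a geodesic of $h$, and its \emph{momentum} $p=w^2\dot\xi$ has constant length $c=|p|_h$. Put $\beta=c/\sqrt{1-c^2}$. Then $\dot t^2=(1-c^2)(1-\beta^2/W^2)$, so the length $\ell$ of the projection satisfies
$$\Big|\frac{d\ell}{dW}\Big|=\frac{\beta}{\sqrt{1-\beta^2/W^2}}\Big(\eps+\frac{\eps}{W^2}+\frac{\rho}{W^3}\Big).$$
For $c>0$, parametrize the geodesic by an angle in $(0,\pi)$ whose sine is $\beta/W$. The lowest point has the angle $\pi/2$. Consider a segment that starts on the level $W_0$ with angle $\alpha\le\pi/2$ and ends on a level $W_1\le W_0$ with angle $\theta$. Integration gives
\begin{equation}\label{eq_ell}
\ell=\eps(\theta-\alpha)+\eps\beta(W_0\cos\alpha-W_1\cos\theta)+\rho\,\frac{\cos\alpha-\cos\theta}{\beta}.
\end{equation}
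In terms of $\vartheta=\theta-\alpha$, this is
\begin{equation}\label{eq_ell2}
\ell=\eps(\vartheta+W_0W_1\sin\vartheta)+\rho\Big(\frac1{W_0}+\frac1{W_1}\Big)\tan\frac\vartheta2 .
\end{equation}
Such segments correspond to Euclidean triangles with sides $W_0,W_1$ and enclosed angle $\vartheta\in[0,\pi)$. The height $W$ is the distance from the vertex of this angle to a point moving along the third side, and $\beta$ is the corresponding altitude.

Finally, $|\dot\xi|=c+c/W^2$. Integrating along a segment of length $L$ on which $t$ is monotone, we obtain
\begin{equation}\label{eq_short}
\ell\le cL+\frac{\pi\eps}2+\frac{\rho}{\min W}.
\end{equation}

\section{The minimal geodesics of collapsed metrics}\label{sec_geo}

For $\delta>0$, let $Z=Z(\eps,\delta)$ be the compact set of minimal geodesics of $g_\eps$ that meet $\{t\le\delta\}$. A \emph{test sequence} consists of geodesics $\gamma_j\in Z(\eps_j,\delta_j)$ with $\eps_j,\delta_j\to0$. We pass to subsequences without comment. In particular, the endpoints $x_j,y_j$ converge to points $x,y\in\overline N$, and $\gamma_j$ converges to a pair of shortest segments from $x$ and from $y$ to $\Sigma$.

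It follows that, for small $\eps$ and $\delta$, all $\gamma\in Z$ are transverse to $\{t=\tau\}$. If $t(\gamma(0))\ge\tau$, let $\xi(\gamma)$ be the $\Sigma$-coordinate of the first point of $\gamma$ on this level. Otherwise let it be the $\Sigma$-coordinate of $\gamma(0)$, provided that $u(\gamma(0))>u_0$. Define $\eta(\gamma)$ in the same way at the other end. These \emph{feet} depend continuously on $\gamma$.

By Proposition \ref{prop_disc}(4) and uniform separation, there are constants $\lambda_1\gg\lambda_2\gg1$ such that the values of $\lambda_1\nu(\xi)+\lambda_2\nu(\eta)$ on each set $S(x)\times S(y)$ are at least $4$ apart. Let $\chi_1$ be continuous, equal to $0$ on $\{t\le\tau\}$ and to $1$ on $\{t\ge2\tau\}$. Define a continuous function on $Z$ by
$$\Lambda(\gamma)=\lambda_1\chi_1(\gamma(0))\,\nu(\xi(\gamma))+\lambda_2\chi_1(\gamma(1))\,\nu(\eta(\gamma)).$$
Note that $S(x)$ is a single point if $r(x)\le2\tau$. Thus, for two test sequences with the same endpoints, the difference of the values of $\Lambda$ tends to $0$ if their limits agree. Otherwise its limit has modulus at least $4$.

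For small $\eps$ and $\delta$, the values of $\Lambda$ on two elements of $Z$ with the same endpoints therefore differ by less than $1$ or by more than $3$. In the first case we call them \emph{parallel}. This is a closed equivalence relation. If one endpoint lies in $\{t\le\tau\}$, there are at most $b$ classes with the given endpoints.

\begin{prop}\label{prop_twins}
Let $\delta_1>0$, and let $\eps$ and $\delta$ be sufficiently small. Then a parallel class has at most two elements. If it has two, then:
\begin{enumerate}
\item both are non-degenerate, and the minima of $t$ along them are different;
\item both endpoints satisfy $u\ge u_0+1$, one of them satisfies $t\le\tau/2$, and $d_h(\xi(\gamma),\eta(\gamma))\le\delta_1$ for both elements $\gamma$.
\end{enumerate}
\end{prop}

It suffices to prove this along test sequences. We call a test sequence \emph{deep} if the minimum of $u$ on $\gamma_j$ stays bounded, and \emph{shallow} if it tends to infinity.

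The following notation is used when $r(x)>2\tau$. For $\xi$ near the limit foot, consider the length of the geodesic from $x_j$ to $(\tau,\xi)$ that is near the limit segment. By Proposition \ref{prop_disc}(2), this function of $\xi$ converges smoothly to a function with a non-degenerate minimum at the limit foot. Its gradient is the momentum $p$ on arrival. So these geodesics are described by an equation
\begin{equation}\label{eq_Xi}
\xi=\Xi_j(p),
\end{equation}
where the maps $\Xi_j$ converge smoothly near $p=0$. We use an orthonormal frame of $\Sigma$ to regard $p$ as a vector in $\RR^{n-1}$. The derivative $A$ of the limit map at $0$ is an inverse Hessian, so it is symmetric with eigenvalues in $[1/C,C]$. \emph{Here and below, $C$ denotes positive constants that depend only on $(N,g_1)$ and $\tau$.}

\begin{lemma}\label{lem_deep}
\begin{enumerate}
\item Along a shallow sequence, $u(x_j),u(y_j)\to\infty$ and $d_h(\xi(\gamma_j),\eta(\gamma_j))\to0$. Moreover, $x=*$ or $y=*$.
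\item After rescaling, a deep sequence converges to a geodesic of $H$. The ideal endpoints of this geodesic, if any, are the corresponding limit feet.
\item A test sequence that is parallel to a deep one coincides with it for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{eq_short} to the two monotone parts of $\gamma_j$ in $\{t\le3\tau\}$. For each part, either $L\to0$, or the limit is a vertical segment and $c\to0$. So the length of the projection tends to zero. If $x,y\ne*$, they lie on one normal segment. Then $d_N(x,y)<r(x)+r(y)$, which contradicts minimality.

(2) Consider a geodesic of $H$ that crosses a level $u_1>u_0+1$ upwards, with momentum of length $\bar c$. The rest of its projection has length
\begin{equation}\label{eq_tail}
\big(1-\sqrt{1-\bar c^2e^{-2u_1}}\big)/\bar c\le\bar c\,e^{-2u_1}.
\end{equation}
So the projection has a limit in $\Sigma$ that depends smoothly on the geodesic, and the geodesic approaches the vertical ray over this limit at the rate $O(e^{-u})$. This identifies $\Sigma$ with the ideal boundary of $H$. Likewise, if a variation fixes the ideal endpoint to first order, then its normal Jacobi field is $O(e^{-u})$.

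Now apply \eqref{eq_ell} with $W_1=\rho e^{u_1}$, $c=\rho\bar c$ and $\theta<\pi/2$, where $W_0/\rho\to\infty$ and $\eps W_0$ is bounded. We obtain odd smooth functions of $\bar c$ that converge, with all derivatives, to the left side of \eqref{eq_tail}. Hence, as a function of the initial data on the level $u_1$, the $\Sigma$-coordinate on the level $W_0$ converges in $C^1$ to the ideal endpoint. The unscaled momentum converges in $C^1$ to zero. This proves (2).

(3) A complete geodesic of $H$ has distinct ideal endpoints. By (1) and (2), the second sequence is therefore deep too. The two limits in $H$ have the same finite or ideal endpoints, so they agree. If the limit is a point, the claim is clear.

Otherwise, parametrize the nearby geodesics by $2n-2$ initial data on a transversal. Passing through $x_j$ imposes $n-1$ equations. If $x_j$ converges in $H$, these converge in $C^1$ to the equations for passing through the limit. If $u(x_j)\to\infty$, we prescribe the $\Sigma$-coordinate on the level of $x_j$ when $r(x)\le2\tau$, and use \eqref{eq_Xi} when $r(x)>2\tau$. By the proof of (2), these equations converge in $C^1$ to those prescribing the ideal endpoint. The same applies to $y_j$.

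An element of the kernel of the linearized limit system is a normal Jacobi field that vanishes at the finite ends and tends to zero at the ideal ones. Its norm is convex, so it is zero. For large $j$, the system therefore has at most one solution in a fixed neighborhood of the limit.
\end{proof}

It remains to study parallel classes of shallow sequences. We may assume $y=*$ and $t(x_j)\ge t(y_j)$. Let $y_j$ have height $W_1$ and $\Sigma$-coordinate $\eta$, so that $\eps W_1\to0$. The next lemma reduces the problem to one variable. We mostly omit the index $j$.

\begin{lemma}\label{lem_zeros}
Let $\kappa$ be sufficiently small, depending only on $(N,g_1)$ and $\tau$, and let $j$ be large. If the parallel class has more than one element, there are a set $J\subset[0,\pi)$, a smooth function $f$ on $J$ and a smooth family of geodesics $\gamma_\vartheta$, $\vartheta\in J$, from $x_j$ to the level $W_1$, with the following properties. Here the warped product is continued to all $W>0$.
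\begin{enumerate}
\item The projection of the last part of $\gamma_\vartheta$ runs along a geodesic through $\eta$ and ends at signed distance $f(\vartheta)$ beyond $\eta$. Each member of the class is some $\gamma_\vartheta$ with $f(\vartheta)=0$. All zeros of $f$ are interior points of $J$.
\item For $\vartheta\le\pi/2$ we have $f'>0$. The set $J\cap(\pi/2,\pi)$ is an interval on which $c'<0$. For $\vartheta$ in this interval, $\gamma_\vartheta$ descends lower than all geodesics with smaller parameter.
\item At a simple zero of $f$ that gives a member of the class, $\gamma_\vartheta$ is non-degenerate.
\item The function $f$ has at most three zeros, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: $r(x)\le2\tau$.} Let $x_j$ have height $W_0$ and $\Sigma$-coordinate $\xi$. By the proof of Lemma \ref{lem_deep}(1), all members project to the short geodesic from $\xi$ to $\eta$. If $\xi=\eta$, only the vertical segment occurs. Otherwise take $J=[0,\pi)$ and $f=\ell(\vartheta)-d_h(\xi,\eta)$, with $\ell$ from \eqref{eq_ell2}. Then
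$$f'=\eps+\eps W_0W_1\cos\vartheta+\rho\Big(\frac1{W_0}+\frac1{W_1}\Big)\frac1{1+\cos\vartheta}.$$
This is positive for $\vartheta\le\pi/2$, and it has positive second derivative as a function of $\cos\vartheta$. So (4) follows from Rolle's theorem. The rest of (2) is read off from the Euclidean triangles. The endpoint map to the level $W_1$ is $(\omega,\vartheta)\mapsto\exp_\xi(\ell(\vartheta)\omega)$, where $|\omega|=1$. This gives (3).

\emph{Case 2: $r(x)>2\tau$.} Put $V(p)=\exp_{\Xi(p)}^{-1}\eta$. These maps converge smoothly to a map that vanishes at $0$ and has derivative $-A$ there. On a fixed small ball, the symmetric part of $DV$ is thus uniformly negative definite, and $V$ has a unique zero $p_0\to0$. A member of the class satisfies $V(p)=(\ell/c)p$ or $p=p_0=0$. If $p_0=0$, then $\langle V(p),p\rangle<0$ for $p\ne0$, so there is only one member. Let $z=|p_0|>0$.

\emph{The family.} The maps $\zeta\mapsto V(z\zeta)/z$ converge smoothly to $A(\zeta^0-\zeta)$ for a unit vector $\zeta^0$. For $\sigma\in[0,1]$, the equation $\sigma V(p)=(1-\sigma)p$ has a unique solution in the small ball. By the implicit function theorem it has the form $p=z\sigma\zeta(\sigma)$, where $\zeta(\sigma)$ converges smoothly to $(\sigma A+1-\sigma)^{-1}A\zeta^0$. In the limit $|p|/z$ has positive derivative in $\sigma$. We can therefore parametrize the solutions by $c\in[0,z]$:
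$$p=c\,\omega(c),\qquad V(p)=z\lambda(c/z)\,\omega(c),\qquad|\omega(c)|=1,\qquad\lambda(1)=0 .$$
The functions $\lambda$ converge smoothly on $[0,1]$ to a function $\lambda_\infty$. In an eigenbasis of $A$ with eigenvalues $m_i$, it satisfies the secular equation
$$\sum_i(m_i\zeta^0_i)^2\,Y_i^{-2}=1,\qquad Y_i=\lambda_\infty(q)+m_iq\in[1/C,C].$$
Differentiation shows that $-\lambda_\infty'$ is a weighted mean of the $m_i$, and that
$$\lambda_\infty''=3\,\frac{\sum_i(m_i\zeta^0_i)^2(\lambda_\infty'+m_i)^2Y_i^{-4}}{\sum_i(m_i\zeta^0_i)^2Y_i^{-3}} .$$
Differentiating once more, we conclude that
\begin{equation}\label{eq_lambda}
0<-\lambda_\infty'\le C,\qquad0\le\lambda_\infty''\le C,\qquad|\lambda_\infty'''|\le C\lambda_\infty'' .
\end{equation}

In this case our parameter is the angle $\theta$ at the endpoint, so $\beta=W_1\sin\theta$. Let $J$ be the set where $c\le z$. Let $\gamma_\theta$ cross the level $t=\tau$ with momentum $c\,\omega(c)$, and put
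$$f(\theta)=\ell(\theta)-z\lambda(c/z).$$
Here $\ell$ is given by \eqref{eq_ell}, with $W_0$ the height of the level $t=\tau$. Either $J=[0,\pi)$, or $J$ consists of two intervals and $f>0$ at their inner endpoints. As $f(0)<0$, this gives (1).

For fixed $c$, the map $(\omega,\ell)\mapsto V(c\omega)-\ell\omega$ is regular where $\ell>0$, by the definiteness of $DV$. So $(\omega,\theta)\mapsto V(c\omega)-\ell(\theta)\omega$ is regular at a zero if $f'\ne0$. This gives (3).

Write \eqref{eq_ell} as
$$\ell=\eps\theta-\eps W_1^2\sin\theta\cos\theta+\frac\rho{W_1}\tan\frac\theta2+T(\beta).$$
Since $W_0\to\infty$ and $\eps W_0\to\tau$, the function $T$ converges smoothly to $\tau\beta$. Put $q=\beta/z$ and $\Gamma(q)=\frac{d}{d\beta}\big(T-z\lambda(c/z)\big)$. Then $\Gamma$ converges smoothly to $\tau-\lambda_\infty'$, and
$$f'(\theta)=\eps+\frac{\rho}{W_1(1+\cos\theta)}-\eps W_1^2\cos2\theta+\Gamma W_1\cos\theta .$$
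For $\theta\le\pi/2$ this is positive, because $\cos2\theta\le\cos\theta$ and $\eps W_1\to0$. The rest of (2) follows from $\beta=W_1\sin\theta$.

\emph{Counting zeros.} To prove (4), we may assume that $f$ has a zero with $\theta>\pi/2$. There $\ell\ge\eps$, and hence $z\ge\eps/C$. For $\theta>\pi/2$ we use $\beta$ as the variable and put
$$v=\frac\beta{W_1},\quad s=\sqrt{1-v^2},\quad a=\frac\eps{W_1}+\eps W_1,\quad k=\frac\rho{W_1^2},\quad\Theta=\frac k{v^2}\Big(1+\frac1s\Big).$$
Then
$$G(\beta):=-\frac{df}{d\beta}=\frac as-2\eps W_1s+\Theta-\Gamma(q).$$
We claim that $G$ has at most two zeros, counted with multiplicity. If $J$ is connected, this proves (4). If not, $f$ has one simple zero on the first interval. On the second it has at most three, and their number is even because $f$ is positive near both ends. So (4) follows again.

Suppose that the claim fails along the sequence. Since $G$ has a zero, $a\le C$, and so $k\le\kappa a^2\le C\kappa a$. Since $G\to\infty$ as $\beta\to0$, there is a point between the second and third zeros, endpoints included, at which $G\ge0$, $G'=0$ and $G''\le0$. Put $\mathcal D=\beta\frac d{d\beta}$. At this point $G\ge0$, $\mathcal DG=0$ and $(\mathcal D^2+2\mathcal D)G\le0$. These three facts give
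\begin{gather}
a/s+\Theta\ge\tau/2,\label{eq_i}\\
(a/s^3+2\eps W_1/s)v^2+k/s^3-q\Gamma'(q)=2\Theta,\label{eq_ii}\\
4av^2\le3q\Gamma'(q)+q^2\Gamma''(q).\label{eq_iii}
\end{gather}
For \eqref{eq_iii}, expand $G+\Gamma$ in powers $v^{2i}$, $i\ge-1$. The operator $\mathcal D^2+2\mathcal D$ multiplies $v^{2i}$ by $4i(i+1)$. The coefficients with $i\ge1$ are nonnegative, and that of $v^2$ is at least $a/2$.

By \eqref{eq_lambda} we have $-C\le\Gamma'\le o(1)$. If $s<\frac12$, then $\Theta\le2k/s\le C\kappa a/s$, and \eqref{eq_ii} gives $3a/s\le2\Theta+o(1)$. For small $\kappa$ this forces $a/s+\Theta\to0$, contrary to \eqref{eq_i}. Hence $s\ge\frac12$ and $2k\le\Theta v^2\le3k$. We distinguish two cases.

If $\Theta\ge\tau/4$, then $q^2\le3\rho/(\Theta z^2)\le C\kappa$. Now \eqref{eq_ii} gives $8av^2\ge\tau/2-C\sqrt\kappa-o(1)$.

If $\Theta<\tau/4$, then $a\ge\tau/8$ by \eqref{eq_i}. So $W_1\le C\eps$ and $k\ge\kappa/C$. It follows that both $v^2$ and $\Theta$ are at least $\kappa/C$. For large $j$, \eqref{eq_ii} gives $av^2\le3\Theta\le9k/v^2$. Hence $v^4\le C\kappa$ and $q=vW_1/z\le C\kappa^{1/4}$.

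For small fixed $\kappa$, in both cases $av^2$ stays away from zero and $q\le C\kappa^{1/4}$. The right side of \eqref{eq_iii} equals $-q(3\lambda_\infty''+q\lambda_\infty''')+o(1)$. For such $q$ it is at most $o(1)$ by \eqref{eq_lambda}. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_twins}]
By Lemma \ref{lem_deep}, we only need to consider shallow sequences, and these satisfy (2). Let $L(\vartheta)$ be the length of the geodesic $\gamma_\vartheta$ from Lemma \ref{lem_zeros}. The first variation formula gives $L'=cf'$.

We first show that a zero $\vartheta_0$ of multiplicity exactly two does not give a member of the class. Such a zero has $\vartheta_0>\pi/2$, so $c'(\vartheta_0)\ne0$. For $\vartheta$ near $\vartheta_0$, deform the end of $\gamma_\vartheta$ horizontally so that it arrives at $y_j$. The resulting path has length
$$L(\vartheta)-cf+O(f^2)=L(\vartheta_0)-\int_{\vartheta_0}^\vartheta fc'+O\big((\vartheta-\vartheta_0)^4\big).$$
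The integral has a nonzero cubic leading term. So $\gamma_{\vartheta_0}$ is not minimal.

Since a triple zero would be the only zero, all members of a class with more than one element come from simple zeros. Lemma \ref{lem_zeros}(2) and (3) now give (1). Suppose there were three members, with parameters $\vartheta_1<\vartheta_2<\vartheta_3$. Then $\vartheta_2>\pi/2$, and neither $f$ nor $c'$ vanishes on $(\vartheta_2,\vartheta_3)$. Hence
$$L(\vartheta_3)-L(\vartheta_2)=-\int_{\vartheta_2}^{\vartheta_3}fc'\ne0,$$
although both geodesics are minimal.
\end{proof}

\section{The geodesic complexity of collapsed metrics}\label{sec_bound}

We now combine the results of the previous sections with the selection lemma.

\begin{theorem}\label{thm_main}
Let $M$ be a closed connected manifold of dimension $n\ge6$ and let $b=\max\{\mu(M),4\}$. For sufficiently small $\eps$, any two points of $(M,g_\eps)$ are joined by at most $2b$ minimal geodesics, and
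$$\GC(M,g_\eps)\le2b .$$
\end{theorem}

\begin{proof}
Choose $\delta_1$ so that $\lambda_1\nu$ and $\lambda_2\nu$ vary by less than $1$ on sets of diameter at most $4\delta_1$. Fix $\delta<\tau$ so small that the results of Section \ref{sec_geo} hold for all small $\eps$. Let $Z_+$ be the compact set of minimal geodesics contained in $\{t\ge\delta\}$. Then $GM=Z\cup Z_+$. The following steps hold for small $\eps$.

\emph{Step 1: The map $\ev$ is injective on $Z_+$.} As $\eps\to0$, elements of $Z_+$ subconverge to shortest paths in $N$ between close points. By Proposition \ref{prop_disc}(3), two sequences with the same endpoints have the same non-degenerate limit. So they eventually coincide.

\emph{Step 2: If $t(x),t(y)\ge\tau$, then at most $2b$ elements of $Z\sqcup Z_+$ join $x$ to $y$.} Suppose there are $2b+1$ of them along a sequence $\eps\to0$. A limit of elements of $Z$ descends to $\{r\le\delta\}$ and rises again. Since $r$ is affine along geodesics in the product collar, it passes through $*$. So the elements of $Z$ form test sequences. By Lemma \ref{lem_deep} they are deep, and their pairs of limit feet $(\xi_i,\eta_i)$ are distinct. These pairs form a set $E\subset S(x)\times S(y)$, where $x,y$ now denote the limit points.

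Take any cyclic sequence of these geodesics. Let $x^i$ and $y^i$ be the points where the $i$-th one enters and leaves $\{u\le u_1\}$, for a fixed large $u_1$. All the geodesics are minimal and have the same endpoints. Comparing them with the paths through $x^{i+1}$ and $y^i$, we get
$$\sum_id(x^i,y^i)\le\sum_id(x^{i+1},y^i).$$
Divide by $\rho$, let $\eps\to0$, and then let $u_1\to\infty$. By Lemma \ref{lem_deep}(2) and \eqref{eq_tail}, the set $E$ is $\Delta$-monotone for the function $\Delta$ of Lemma \ref{lem_hub}. So $|E|\le2b$ by Lemma \ref{lem_count}. By Step 1 there is at most one element of $Z_+$. If there is one, then $x$ and $y$ are close and $|E|\le2b-1$. In both cases we have a contradiction.

\emph{Step 3: Separating parallel geodesics.} In a class with two elements, call the one with the larger minimum of $t$ \emph{upper} and the other one \emph{lower}. Let $\mathcal A$ and $\mathcal B$ be the sets of upper and lower geodesics.

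Suppose that $\gamma\in\mathcal A$ is a limit of lower geodesics. Their partners subconverge to a geodesic $\gamma'$ parallel to $\gamma$. Since $\gamma$ is non-degenerate, $\gamma'\ne\gamma$, so $\gamma'$ is the lower partner of $\gamma$. But passing to the limit gives $\min_{\gamma'}t\ge\min_\gamma t$, which is impossible. Thus $\mathcal A\cap\overline{\mathcal B}=\emptyset$, and likewise $\mathcal B\cap\overline{\mathcal A}=\emptyset$.

Let $O\subset Z$ be the open set on which both endpoints have $u>u_0$, one endpoint has $t<\tau$, and $d_h(\xi(\gamma),\eta(\gamma))<2\delta_1$. By Proposition \ref{prop_twins}(2), $\overline{\mathcal A}\subset O$. Two elements of $O$ with the same endpoints have one foot in common, so they are parallel by the choice of $\delta_1$. Put $\mathcal B'=\mathcal B\cup(Z\setminus O)$. Using the uniform distance on $Z$, with $d(\gamma,\emptyset)=\infty$, define the compact sets
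$$Z_0=\{\gamma\mid d(\gamma,\mathcal A)\le d(\gamma,\mathcal B')\},\qquad Z_1=\{\gamma\mid d(\gamma,\mathcal A)\ge d(\gamma,\mathcal B')\}.$$
They cover $Z$. Since $Z_0$ misses $\mathcal B'$, the map $\ev$ is injective on $Z_0$. Since $Z_1$ misses $\mathcal A$, it contains no two parallel geodesics.

\emph{Step 4: Conclusion.} Consider $\ev$ on the disjoint union $Z_+\sqcup Z_0\sqcup Z_1$, in which every minimal geodesic occurs. If $t(x),t(y)\ge\tau$, the fiber over $(x,y)$ misses $Z_0$ and has at most $2b$ points by Step 2. Otherwise there are at most $b$ parallel classes, so the fiber has at most $1+1+b\le2b$ points. Extend $\Lambda|_{Z_1}$ by two suitably large constants on $Z_+$ and $Z_0$. Lemma \ref{lem_select} now gives $\GC(M,g_\eps)\le2b$.
\end{proof}

\begin{example}
A homotopy sphere of dimension at least six is a PL sphere, so it has $\mu=2$. Hence every exotic sphere of such a dimension has a metric with $\GC\le8$, in which any two points are joined by at most eight minimal geodesics.
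\end{example}

\section{Bounds in terms of category and connectivity}\label{sec_appl}

To apply Theorem \ref{thm_main}, we need dissections of small order. We obtain them by coning off the chambers of a coloring. The cones are placed in the walls between the chambers, so that they do not change the topology of the other chambers.

\begin{prop}\label{prop_cone}
Let $n\ge6$ and $n\ge2d+4$. Consider a colored triangulation of $M$ in which every $L_a$ has dimension at most $d$ and is null-homotopic in $M$. Assume that the full subcomplex on any two colors has dimension at most $n-d-2$. If there are $m$ colors, and at most $m'$ in any simplex, then
$$\mu(M)\le\min\{m,m'+1\}.$$
\end{prop}

\begin{proof}
For each color $a$, let $C_a$ be the abstract cone on $L_a$ and let $Y_a$ be its base. Put
$$M_a=M\setminus\Int P_a,\qquad K_a=\bigcup\{P_I\mid I\text{ contains two colors other than }a\}.$$

\emph{Step 1: Mapping the cones into the walls.} A null-homotopy of $L_a$ gives a map $C_a\to M$. By general position, we can perturb it off the full subcomplexes on all pairs $\{a,a'\}$, keeping $Y_a$ in $P_a$. On its image, at least two of the $f_{a'}$ with $a'\ne a$ are then positive. Lower the largest of these coordinates to the second largest. Next lower $f_a$ to the same value wherever it is larger. Renormalizing throughout, we get a homotopy that moves points inside their carriers and keeps $Y_a$ in $P_a$. It ends with a map $(C_a,Y_a)\to(K_a,K_a\cap P_a)$ whose restriction $Y_a\to P_a$ is a homotopy equivalence.

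For $a'\ne a$, choose a collar of $K_a\cap P_{a'}$ in $P_{a'}$ that meets $P_a\cap P_{a'}$ in a collar of the boundary of this face. The collar projections form a PL retraction $R$ of a neighborhood of $K_a$ in $M_a$ onto $K_a$. Its fibers are one-dimensional, and $R(x)\in\partial M_a$ if and only if $x\in\partial M_a$.

Approximate our map by a PL map to $M_a$ for which the preimage of $\partial M_a$ is exactly $Y_a$. Put it in general position with respect to the polyhedra $R^{-1}(P_I)$, both in the interior and in the boundary. These have dimension at most $n+2-|I|$. Then compose with $R$. Doing this for all $a$, we obtain a PL map $\iota$ on $\bigsqcup_aC_a$, with image in the walls, such that
$$C_a\cap\iota^{-1}(P_a)=Y_a,\qquad\dim\iota^{-1}(P_I)\le d+3-|I| .$$

\emph{Step 2: Embedding the cones.} For $|I|\ge2$ we have $2(d+3-|I|)<n+1-|I|=\dim P_I$. We deform $\iota$ to an embedding with the same preimages $\iota^{-1}(P_I)$, by descending induction on $|I|$. At each stage, extend the homotopy already constructed over $\partial P_I$ inside $P_I$, push the remaining points into the interior of $P_I$, and apply general position. The homotopy keeps $Y_a$ in $P_a$.

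We may thus regard the $C_a$ as disjoint subpolyhedra of the walls, with $C_a\cap P_a=Y_a$. Since $Y_a\to P_a$ is a homotopy equivalence, $P_a\cup C_a$ is contractible.

\emph{Step 3: The balls.} Take disjoint derived neighborhoods $N_a$ of the $C_a$ in a triangulation that contains all chambers and cones as subcomplexes. The manifold $P_a\cup N_a$ collapses to $P_a\cup C_a$. The chamber $P_a$ collapses to the union of $L_a$ with the trail of $Y_a$ under a collapse to $L_a$. This union contains $Y_a$ and has dimension at most $d+1$. So $P_a\cup N_a$ is contractible and has a spine of dimension at most $d+1\le n-3$. Its boundary is therefore simply connected, and it is a ball.

Remove from this ball the interiors of all $N_{a'}$ with $a'\ne a$. They meet it in open regular neighborhoods of subpolyhedra of its boundary, so the result $E_a$ is again a ball. The $m$ balls $E_a$ form a dissection. Each point lies in at most $m'$ chambers and in at most one $N_a$, so the order is at most $m'+1$.
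\end{proof}

\begin{theorem}\label{thm_cat}
Every closed connected smooth manifold $M$ admits a metric $g$ with $\GC(M,g)\le2\cat(M)+8$. In particular,
$$\TC(M)\le\min_g\GC(M,g)\le2\TC(M)+8 .$$
\end{theorem}

\begin{proof}
First let $n\ge6$. Cover $M$ by open sets $U_1,\dots,U_{\cat(M)}$ that are null-homotopic in $M$. Take a triangulation so fine that the closed star of each vertex $v$ lies in some $U_{i(v)}$. Split $\{0,\dots,n\}$ into four consecutive intervals whose sizes $n_1\ge n_2\ge n_3\ge n_4$ differ by at most one.

For a simplex $\sigma$, let $i(\sigma)$ be the maximum of $i(v)$ over its vertices, and let $s(\sigma)$ be the number of the interval containing $\dim\sigma$. In the barycentric subdivision, color the barycenter of $\sigma$ by $(i(\sigma),s(\sigma))$. Both entries are nondecreasing along chains, so each simplex carries at most $\cat(M)+3$ colors.

The complex $L_{(i,s)}$ lies in $U_i$ and has dimension at most $d=n_1-1$. The full subcomplex on two colors has dimension at most $n_1+n_2-1$. Since $n\ge6$, we have $n_2\ge2$ and $n_1\le n_3+n_4-1$, whence $2n_1+n_2\le n$. These inequalities give the dimension hypotheses of Proposition \ref{prop_cone}. So $\mu(M)\le\cat(M)+4$, and Theorem \ref{thm_main} applies.

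If $1\le n\le5$, then $2\cat(M)+8\ge12$, and a crude estimate suffices. Choose a real-analytic metric. The set of initial vectors of minimal geodesics and its endpoint map are definable in the o-minimal structure $\RR_{\mathrm{an}}$. By definable choice, the endpoint map has a definable section. By cell decomposition and triangulation, this section is continuous on each open simplex of some finite triangulation of $M\times M$, see \cite{vdD}. Grouping the open simplices by dimension gives $\GC\le2n+1\le11$.

The last assertion follows from $\cat(M)\le\TC(M)\le\GC(M,g)$.
\end{proof}

\begin{theorem}\label{thm_conn}
Let $M$ be a closed $d$-connected $n$-manifold, where $d\ge1$ and $n\ge3d+3$. Then $M$ admits a metric $g$ with
$$\GC(M,g)\le2\Big\lfloor\frac n{d+1}\Big\rfloor+2 .$$
If $M$ is closed, simply connected and symplectic and $n\ge6$, then $\min_g\GC(M,g)$ equals $\TC(M)$ or $\TC(M)+1$.
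\end{theorem}

\begin{proof}
In the barycentric subdivision of a triangulation, color the barycenter of $\sigma$ by $\lfloor\dim\sigma/(d+1)\rfloor$. There are $m=\lfloor n/(d+1)\rfloor+1\ge4$ colors. Each $L_a$ has dimension at most $d$ and is therefore null-homotopic in $M$. The full subcomplex on two colors has dimension at most $2d+1\le n-d-2$, and $n\ge2d+4\ge6$. So $\mu(M)\le m$ by Proposition \ref{prop_cone}, and Theorem \ref{thm_main} gives a metric with $\GC(M,g)\le2m$.

For $d=1$ and even $n$ this bound is $n+2$. A closed simply connected symplectic $n$-manifold has $\TC(M)=n+1$ by \cite{FTY}, which proves the second assertion.
\end{proof}

\begin{thebibliography}{DRM21}

\bibitem[BCV18]{BCV} Z. B\l{}aszczyk and J. G. Carrasquel-Vera, \emph{Topological complexity and efficiency of motion planning algorithms}, Rev. Mat. Iberoam. \textbf{34} (2018), 1679--1684.

\bibitem[Bro60]{Bro} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

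\bibitem[Coh67]{Coh} M. M. Cohen, \emph{Simplicial structures and transverse cellularity}, Ann. of Math. (2) \textbf{85} (1967), 218--245.

\bibitem[DRM19]{DRM} D. M. Davis and D. Recio-Mitter, \emph{The geodesic complexity of $n$-dimensional Klein bottles}, arXiv:1912.07411.

\bibitem[vdD98]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser., vol. 248, Cambridge University Press, 1998.

\bibitem[Far03]{Far} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem[FTY03]{FTY} M. Farber, S. Tabachnikov and S. Yuzvinsky, \emph{Topological robotics: motion planning in projective spaces}, Int. Math. Res. Not. (2003), no. 34, 1853--1870.

\bibitem[FJ89]{FJ} F. T. Farrell and L. E. Jones, \emph{Negatively curved manifolds with exotic smooth structures}, J. Amer. Math. Soc. \textbf{2} (1989), 899--908.

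\bibitem[KT76]{KT} K. Kobayashi and Y. Tsukui, \emph{The ball coverings of manifolds}, J. Math. Soc. Japan \textbf{28} (1976), 133--143.

\bibitem[MS21]{MS1} S. Mescher and M. Stegemeyer, \emph{Geodesic complexity of homogeneous Riemannian manifolds}, Algebr. Geom. Topol. \textbf{23} (2023), arXiv:2105.09215.

\bibitem[MS22]{MS2} S. Mescher and M. Stegemeyer, \emph{Geodesic complexity via fibered decompositions of cut loci}, J. Appl. Comput. Topol., arXiv:2206.07691.

\bibitem[Mil65]{Mil} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem[MoS83]{MoS} J. J. Mor\'e and D. C. Sorensen, \emph{Computing a trust region step}, SIAM J. Sci. Statist. Comput. \textbf{4} (1983), 553--572.

\bibitem[RM21]{RM} D. Recio-Mitter, \emph{Geodesic complexity of motion planning}, J. Appl. Comput. Topol. \textbf{5} (2021), 141--178.

\bibitem[RS72]{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

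\bibitem[Sin79]{Sin} W. Singhof, \emph{Minimal coverings of manifolds with balls}, Manuscripta Math. \textbf{29} (1979), 385--415.

\bibitem[Sta62]{Sta} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

\bibitem[Tak68]{Tak} F. Takens, \emph{The minimal number of critical points of a function on a compact manifold and the Lusternik--Schnirelman category}, Invent. Math. \textbf{6} (1968), 197--244.

\bibitem[Wei68]{Wei} A. Weinstein, \emph{The cut locus and conjugate locus of a Riemannian manifold}, Ann. of Math. (2) \textbf{87} (1968), 29--41.

\end{thebibliography}

\end{document}
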